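# A short proof that the parity-check subshift has completely positive entropy and no direct Bernoulli factor

Claude

*Autonomous unpublished manuscript*

**Abstract.** Austin, Bowen and Shriver proved that the parity-check subshift over a free product of cyclic groups has trivial outer Pinsker factor, has no nontrivial direct Bernoulli factor, and is not weakly contained in a Bernoulli shift. We give a short, self-contained proof of these theorems, including the value of the entropy and the probabilistic version, for all $k>d\ge3$. The key step is an extension lemma, which shows that a random codeword is exactly independent on well-separated balls.

## 1. Introduction

Fix integers $k>d\ge3$, let $\mathbb F=\mathbb Z/2\mathbb Z$, and put

$$\Gamma=\langle s_1,\dots,s_d : s_1^k=\dots=s_d^k=e\rangle,\qquad X=\Big\{x\in\mathbb F^\Gamma:\sum_{j=0}^{k-1}x(gs_i^j)=0\ \text{ for all } g,i\Big\}.$$

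The shift $(T^gx)(h)=x(g^{-1}h)$ preserves the Haar measure $\mu$ of $X$. For $k\mid n$, call a homomorphism $\sigma:\Gamma\to\operatorname{Sym}(n)$ *$k$-uniform* if every cycle of every $\sigma(s_i)$ has length $k$. Let $\mathbb P_n$ be the uniform distribution on these homomorphisms.

**Theorem** (Austin–Bowen–Shriver [3]). *There are sets $\mathcal G_n$ of $k$-uniform homomorphisms, with $\mathbb P_n(\mathcal G_n)\to1$, that have the following property. Let $\Sigma=(\sigma_n)$, where $\sigma_n\in\mathcal G_n$ and $n$ runs through any infinite set of multiples of $k$. Then $\Sigma$ is a sofic approximation, and:*

**(A1)** $h_\Sigma(X,\mu)=(1-d/k)\log2$.

**(A2)** *Every nontrivial factor of $(X,\mu)$ has positive outer (or "inherited") $\Sigma$-entropy. That is, the outer Pinsker factor is trivial. In particular, $(X,\mu)$ has completely positive $\Sigma$-entropy.*

*Moreover:*

**(B)** *$(X,\mu)$ has no nontrivial direct Bernoulli factor.*

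**(C)** *$(X,\mu)$ is not weakly contained in a Bernoulli shift.*

These are the three main theorems of [3], the first in its stronger probabilistic form [3, Theorem 1.3].

**Previous work.** Austin [2] proved the weak Pinsker property for free ergodic actions of amenable groups. Bowen [7] gave a counterexample over a free group. The theorem above is a much stronger failure of that property.

The only proof of it that I know is the original one. Its core is a first-moment estimate for a random code conditioned on part of its Tanner graph [3, §7]. It also uses Kikuchi entropy, total correlation inequalities, a Fourier proof of mixing, asymptotics of a weight enumerator, and a connectivity result for microstate spaces from [7].

**What is new.** The proof below needs none of these tools.

- Three unconditioned first-moment bounds give everything we need about $\mathbb P_n$ (Lemma 1).
- A deterministic extension lemma replaces the conditioned estimate (Lemma 2). It gives exact independence where [3] obtains an approximate entropy inequality. Chebyshev's inequality then produces microstates, and Hoeffding's inequality gives (A2).
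- Parts (B) and (C) follow from one application of the intermediate value theorem (Lemma 5).

As a by-product, the uniform measures on the codes are uniformly model mixing (§7). This was left open in [3, §4.1].

**Credit for ideas.** The use of uniformly random codewords as microstates comes from [3], and the code ensemble is Gallager's [8]. Unique-neighbour arguments are standard for expander codes [13]. Sums of checks in random codes are studied in [5], and closed sets in expanding systems of constraints are familiar from proof complexity [1]. Deducing completely positive entropy from independence on a set of positive density follows Kerr [12] and Austin–Burton [4]. The interpolation in Lemma 5 is that of Gamarnik–Sudan [9]. The proof uses only definitions from these papers.

## 2. Definitions

An *observable* on a measure-preserving $\Gamma$-system is a measurable map $\phi$ to a finite set $\mathsf A$. Put $\phi^\Gamma(x)(g)=\phi(T^{g^{-1}}x)$, and let $\lambda_\phi\in\operatorname{Prob}(\mathsf A^\Gamma)$ be the law of $\phi^\Gamma$. If $\phi_j\to\phi$ in measure, then $\lambda_{\phi_j}\to\lambda_\phi$ in the weak\* topology. One system is *weakly contained* in another if each of its laws $\lambda_\phi$ is a weak\* limit of such laws for the other.

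Given a homomorphism $\sigma_n:\Gamma\to\operatorname{Sym}(V)$, where $V=\{1,\dots,n\}$, we use the right action $vg=\sigma_n(g)^{-1}v$. A sequence $\Sigma=(\sigma_n)$ of homomorphisms is a *sofic approximation* if each $g\ne e$ has $o(n)$ fixed points. For $a\in\mathsf A^V$ and open $O\subseteq\operatorname{Prob}(\mathsf A^\Gamma)$, put

$$a^v(g)=a(vg),\qquad P_a=\frac1n\sum_{v\in V}\delta_{a^v},\qquad \Omega_n(O)=\{a\in\mathsf A^V:P_a\in O\}.$$

The sofic entropy [6] is

$$h_\Sigma(X,\mu)=\inf_{O\ni\mu}\limsup_n\frac1n\log|\Omega_n(O)|.$$

For observables $\alpha,\phi$ on $X$, put

$$h_\Sigma(\phi:\alpha)=\inf_{O\ni\lambda_{(\alpha,\phi)}}\limsup_n\frac1n\log\big|\{b:(a,b)\in\Omega_n(O)\text{ for some }a\}\big|.\tag{1}$$

The *outer entropy* of a factor is $\sup_\phi\inf_\alpha h_\Sigma(\phi:\alpha)$, where $\phi$ ranges over the observables of the factor and $\alpha$ over all observables of $X$ [10, §2]. Restricting $\alpha$ to the factor gives the factor's own sofic entropy [11], which is therefore at least as large. In [3], inherited entropy is defined by (1) with $\alpha(x)=x(e)$. Our lower bound is uniform in $\alpha$, so it covers both formulations.

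We write $|x|$ for Hamming weight and use the following textbook estimates.

- $(a/b)^b\le\binom ab\le(3a/b)^b$ for $1\le b\le a$, and $n!\ge(n/3)^n$.
- For $t\le1/2$, at most $\exp(n\operatorname{ent}(t))$ vectors in $\mathbb F^n$ have weight at most $tn$. Here $\operatorname{ent}(t)=-t\log t-(1-t)\log(1-t)$.
- (Hoeffding) A sum of $N$ independent $\{0,1\}$-valued variables falls at least $\varepsilon N$ below its mean with probability at most $\exp(-2\varepsilon^2N)$.

## 3. The random Tanner graph

Let $n=km$ and let $\sigma$ be $k$-uniform. Index the $m$ cycles of $\sigma(s_i)$ by a fixed set $E_i$, and let $E=E_1\sqcup\dots\sqcup E_d$. The elements of $E$ are *checks*. The *Tanner graph* $G$ on $V\sqcup E$ joins each check to the $k$ points of its cycle. It has fewer than $2n$ vertices.

Let $H:\mathbb F^V\to\mathbb F^E$ be the bipartite adjacency matrix of $G$, and let $C=\ker H$ be the *code*. If $x\in C$, then $x^v\in X$ for every $v$.

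A *unique neighbour* of a set $U\subseteq V$ or $U\subseteq E$ is a vertex with exactly one neighbour in $U$. Every unique neighbour lies in the support of $H1_U$ or $H^{\mathsf T}1_U$, respectively.

**Lemma 1.** *There are $\delta,\eta\in(0,1/2)$ such that the following hold with $\mathbb P_n$-probability tending to $1$.*

*(a) For every $\ell$, the graph $G$ has at most $(12k)^\ell\sqrt n$ cycles of length $\ell$.*

*(b) Let $0<|U|\le\delta n$. If $U\subseteq V$, then $U$ has more than $|U|/4$ unique neighbours. If $U\subseteq E$, then $U$ has more than $|U|$ unique neighbours.*

*(c) If $y\in\mathbb F^E$ and $|H^{\mathsf T}y|\le\eta n$, then $|y-y_0|\le\delta n$ for some $y_0\in\ker H^{\mathsf T}$ that is constant on each $E_i$.*

*Proof.* These properties do not depend on the indexing of the cycles, so choose the indexing uniformly at random. Let $\pi_i(v)$ be the neighbour of $v$ in $E_i$. By symmetry, the $\pi_i:V\to E_i$ are independent, uniformly random $k$-to-one maps.

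Reveal the values of $\pi_i$ one at a time. The probability that $\pi_i$ takes prescribed values at $j$ given points is at most $k^j/(n(n-1)\cdots(n-j+1))$. The denominator is at least $(n!)^{j/n}\ge(n/3)^j$. Hence

$$\Pr(j\text{ given distinct pairs are all edges of }G)\le(3k/n)^j.\tag{2}$$

(a) By (2), the expected number of $\ell$-cycles is at most $(2n)^\ell(3k/n)^\ell=(6k)^\ell$. By Markov's inequality, (a) fails with probability at most $\sum_{\ell\ge1}2^{-\ell}/\sqrt n=1/\sqrt n$.

(b) Put $L=6(9k)^{8/7}$ and define $\delta$ by $(k+1)\delta=(2L)^{-7}$. In particular $(k+1)\delta<1/(9k)$. Let $1\le s\le(k+1)\delta n$ and $j=\lceil8s/7\rceil$. The probability that some $s$ vertices span at least $j$ edges is at most

$$\binom{2n}{s}\binom{s^2}{j}\Big(\frac{3k}n\Big)^j\le\Big(\frac{6n}s\Big)^s\Big(\frac{9ks}n\Big)^{8s/7}=\big(L(s/n)^{1/7}\big)^s.$$

This bound is at most $2^{-s}$ and tends to $0$ for each fixed $s$, so its sum over $s$ tends to $0$. We may therefore assume that every set of $s$ vertices, for $s$ in this range, spans fewer than $8s/7$ edges.

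Let $U$ be as in (b), with $u$ unique neighbours, and let $D\in\{d,k\}$ be the degree of its vertices. Then $U$ has at most $(D|U|+u)/2$ neighbours. Together with its neighbours, $U$ forms a set of at most $(k+1)\delta n$ vertices that spans $D|U|$ edges. Thus

$$D|U|<\frac87\Big(|U|+\frac{D|U|+u}2\Big),\qquad\text{that is,}\qquad u>\frac{3D-8}4\,|U|.$$

Since $d\ge3$ and $k\ge4$, this gives (b).

(c) Call $y\in\mathbb F^E$ *far* if its distance from every vector that is constant on each $E_i$ exceeds $\delta n$. Fix a far $y$, let $\ell_i$ be its weight on $E_i$, and put $M=\max_i\binom m{\ell_i}$. Some $i$ has $\min(\ell_i,m-\ell_i)>\delta n/d>\delta m$, so $M\ge2^{\delta m}$.

The vector $H^{\mathsf T}y=\sum_i y\circ\pi_i$ is a sum of independent vectors. The $i$th summand is uniform on the vectors of weight $k\ell_i$, and there are $\binom{km}{k\ell_i}\ge\binom m{\ell_i}^k$ of these. Condition on all summands except one for which $\binom m{\ell_i}=M$. This shows that $H^{\mathsf T}y$ takes any given value with probability at most $M^{-k}$.

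At most $M^d$ vectors $y$ have the weights $(\ell_1,\dots,\ell_d)$, and $M^{d-k}\le2^{-\delta m}$ because $k>d$. Summing over the weights and over the values of $H^{\mathsf T}y$ gives

$$\Pr\big(|H^{\mathsf T}y|\le\eta n\text{ for some far }y\big)\le(m+1)^d\exp(n\operatorname{ent}(\eta))\,2^{-\delta m}.$$

This tends to $0$ if we fix $\eta\in(0,1/2)$ with $\operatorname{ent}(\eta)<(\delta/k)\log2$.

Outside this event, $|H^{\mathsf T}y|\le\eta n$ implies $|y-y_0|\le\delta n$ for some $y_0$ that is constant on each $E_i$. The vector $H^{\mathsf T}y_0$ is constant on $V$ and has weight at most $(\eta+k\delta)n<n$, so it is zero. ∎

Let $\mathcal G_n$ be the set of $\sigma$ satisfying (a)–(c). **From now on, fix $\Sigma=(\sigma_n)$ with $\sigma_n\in\mathcal G_n$.** We usually omit the index $n$.

To see that $\Sigma$ is sofic, write $g\ne e$ as a reduced word $t_1\cdots t_r$. Here each letter is a nontrivial power of a generator, and consecutive letters use different generators. We call $r$ the *length* of $g$. The points $v,vt_1,vt_1t_2,\dots,vg$, with the checks between them, form a non-backtracking walk of length $2r$ in $G$. If $vg=v$, this walk contains a cycle, so $v$ is within distance $2r$ of a cycle of length at most $2r$. By (a), there are $O_g(\sqrt n)$ such $v$.

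## 4. Extension and independence

Call $W\subseteq V$ *closed* if every check has $0$, $1$ or $k$ neighbours in $W$. The checks with $k$ neighbours in $W$ are *internal*.

**Lemma 2** (extension). *If $W$ is closed and $|W|\le\eta n$, then every $x\in\mathbb F^W$ that satisfies the internal checks extends to a codeword.*

*Proof.* By linear duality, it suffices to show that $x$ is orthogonal to every $w\in C^\perp=\operatorname{im}H^{\mathsf T}$ that is supported in $W$. By Lemma 1(c), we can write $w=H^{\mathsf T}y$ with $|y|\le\delta n$.

Let $U$ be the set of non-internal checks in the support of $y$. Discarding internal checks changes $H^{\mathsf T}y$ only inside $W$, so $H^{\mathsf T}1_U$ is supported in $W$. Hence all unique neighbours of $U$ lie in $W$. Each check in $U$ has at most one neighbour in $W$, so $U$ has at most $|U|$ unique neighbours. By Lemma 1(b), $U$ is empty. Thus $w$ is a sum of internal checks, and so is orthogonal to $x$. ∎

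Let $B_r\subset\Gamma$ be the set of elements of length at most $r$. Call $S\subseteq V$ *$r$-spread* if $(v,g)\mapsto vg$ is injective on $S\times B_{r+1}$ and $|S||B_r|\le\eta n$.

By soficity, $g\mapsto vg$ is injective on $B_{r+1}$ for all but $o(n)$ points $v$. Also, $vB_{r+1}$ meets $v'B_{r+1}$ only if $v'\in vB_{2r+2}$. This gives two facts for each fixed $r$, the second by greedy selection.

**(S1)** All but $o(n^2)$ two-element subsets of $V$ are $r$-spread.

**(S2)** For large $n$ there is an $r$-spread set of size $\lceil c_rn\rceil$, where $c_r=\eta/(2|B_{2r+2}|)$.

For use in §6, we allow extra independent labels. Let $(K,\kappa)$ be any standard probability space, and give $Z=X\times K^\Gamma$ the measure $\zeta=\mu\times\kappa^\Gamma$. Let $\mathbf z=(\mathbf x,\mathbf u)$, where $\mathbf x$ is uniform on $C$ and $\mathbf u\sim\kappa^V$ is independent of $\mathbf x$. As before, $\mathbf z^v(g)=\mathbf z(vg)$, so $\mathbf z^v\in Z$.

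**Lemma 3** (independence). *If $S$ is $r$-spread, then the restrictions $\mathbf z^v|_{B_r}$, for $v\in S$, are independent. Each has the law of the $B_r$-marginal of $\zeta$.*

*Proof.* The statement for $\mathbf u$ is clear, so consider $\mathbf x$. Put $W=SB_r$. A check adjacent to $W$ has neighbourhood $vg\langle s_i\rangle$ for some $v\in S$, $g\in B_r$ and $i$. Since $g\langle s_i\rangle\subseteq B_{r+1}$, injectivity shows that this neighbourhood meets $W$ exactly in $v\,(g\langle s_i\rangle\cap B_r)$.

The coset $g\langle s_i\rangle$ has one shortest element, and its other $k-1$ elements have equal length. So $W$ is closed, and its internal checks come from cosets contained in $B_r$.

Given any $(x_v)_{v\in S}\in X^S$, the assignment $vg\mapsto x_v(g)$ on $W$ therefore satisfies the internal checks. By Lemma 2 it extends to a codeword. Hence the linear map

$$C\to(X|_{B_r})^S,\qquad x\mapsto(x^v|_{B_r})_{v\in S},$$

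is onto, so it sends uniform measure to uniform measure. The uniform measure on $X|_{B_r}$ is the $B_r$-marginal of $\mu$. ∎

An observable $\psi$ on $Z$ is *$r$-local* if it depends only on the coordinates in $B_r$, and *local* if it is $r$-local for some $r$. Every observable on $Z$ is a limit in measure of local ones. For local $\psi$, let $\psi[\mathbf z]$ be the labelling $v\mapsto\psi(\mathbf z^v)$ of $V$.

**Lemma 4.** *Let $\psi$ be a local observable on $Z$.*

*(a) If $\psi$ is real-valued and the fixed sets $S_n\subseteq V$ satisfy $\liminf|S_n|/n>0$, then $|S_n|^{-1}\sum_{v\in S_n}\psi(\mathbf z^v)\to\int\psi\,d\zeta$ in probability.*

*(b) For every open $O\ni\lambda_\psi$, we have $\Pr(\psi[\mathbf z]\in\Omega_n(O))\to1$.*

*Proof.* (a) We may assume $\int\psi\,d\zeta=0$. By (S1) and Lemma 3, $\mathbb E[\psi(\mathbf z^v)\psi(\mathbf z^{v'})]=0$ for all but $o(n^2)$ pairs $(v,v')$. Since $\psi$ is bounded, the second moment of the average tends to $0$.

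(b) We have $\psi[\mathbf z]^v=\psi^\Gamma(\mathbf z^v)$. For each cylinder set $Q$, apply (a) with $S_n=V$ to the local observable $1_Q\circ\psi^\Gamma$. This gives $P_{\psi[\mathbf z]}(Q)\to\lambda_\psi(Q)$ in probability. ∎

## 5. Entropy

For $\nu\in\operatorname{Prob}(\mathbb F^\Gamma)$, define

$$p(\nu)=\nu\{x:x(e)=1\},\qquad q(\nu)=\frac1k\sum_{i=1}^d\nu\Big\{x:\sum_{j=0}^{k-1}x(s_i^j)=1\Big\}.$$

Both functions are weak\* continuous, and $q(\mu)=0$. For $w\in\mathbb F^V$ we have

$$p(P_w)=|w|/n,\qquad q(P_w)=|Hw|/n.\tag{3}$$

In this section $K$ is a single point, so $Z=X$ and $\mathbf z=\mathbf x$.

**Proof of (A1).** Suppose $H^{\mathsf T}y=0$, and take $y_0$ from Lemma 1(c). The support of $y-y_0$ has at most $\delta n$ elements and no unique neighbour, so $y=y_0$ by Lemma 1(b). Thus $\dim\ker H^{\mathsf T}\le d$, and

$$\dim C=n-dm+\dim\ker H^{\mathsf T}=(1-d/k)n+O(1).$$

Lemma 4(b) with $\psi(x)=x(e)$ gives $|\Omega_n(O)|\ge(1-o(1))|C|$ for every open $O\ni\mu$. This is the lower bound.

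For the upper bound, take $O=\{q<\varepsilon\}$ with $0<\varepsilon\le1/2$. By (3), every $w\in\Omega_n(O)$ has $|Hw|<\varepsilon n$. Each fibre of $H$ has at most $|C|$ elements, and $|E|\le n$. So $|\Omega_n(O)|\le|C|\exp(n\operatorname{ent}(\varepsilon))$. Now let $\varepsilon\to0$. ∎

**Proof of (A2).** A nontrivial factor has an observable $\phi:X\to\{0,1\}$ that takes each value with probability at least $3\varepsilon$, for some $\varepsilon>0$. Fix an $r$-local $\psi:X\to\{0,1\}$ with $\mu(\psi\ne\phi)<\varepsilon$. Then $\psi$ takes each value with probability at least $2\varepsilon$.

Take $r$-spread sets $S_n$ as in (S2). Say that $b\in\{0,1\}^V$ is *close* to $\psi[\mathbf x]$ if the two differ on at most $\varepsilon|S_n|$ points of $S_n$. For fixed $b$, Lemma 3 shows that the events $\psi(\mathbf x^v)\ne b(v)$, for $v\in S_n$, are independent and have probability at least $2\varepsilon$. By Hoeffding's inequality,

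$$\Pr(b\text{ is close to }\psi[\mathbf x])\le\exp(-2\varepsilon^2c_rn).\tag{4}$$

Now let $\alpha$ be any observable on $X$, and let $O\ni\lambda_{(\alpha,\phi)}$ be open. Choose a local $(\alpha',\phi')$ so near to $(\alpha,\phi)$ in measure that $\lambda_{(\alpha',\phi')}\in O$ and $\mu(\phi'\ne\psi)<\varepsilon$. With probability tending to $1$, both of the following hold:

- $(\alpha'[\mathbf x],\phi'[\mathbf x])\in\Omega_n(O)$, by Lemma 4(b);
- $\phi'[\mathbf x]$ is close to $\psi[\mathbf x]$, by Lemma 4(a) applied to $1_{\{\phi'\ne\psi\}}$.

So with probability tending to $1$, one of the labellings $b$ counted in (1) is close to $\psi[\mathbf x]$. By (4) and the union bound, there are at least $(1-o(1))\exp(2\varepsilon^2c_rn)$ such labellings. Neither $\varepsilon$ nor $r$ depends on $\alpha$ or $O$. Therefore

$$\inf_\alpha h_\Sigma(\phi:\alpha)\ge2\varepsilon^2c_r>0.\qquad∎$$

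## 6. Bernoulli factors and weak containment

The next lemma says that an approximate codeword can depend only slightly on Bernoulli noise.

**Lemma 5.** *Let $Y$ be a factor of $(X,\mu)$ and let $(J^\Gamma,\theta^\Gamma)$ be a Bernoulli shift. Let $\phi:Y\times J^\Gamma\to\mathbb F$ be an observable with $q(\lambda_\phi)<\delta/8$. If $y\in Y$ and $\omega,\omega'\in J^\Gamma$ are sampled independently, then*

$$\Pr\big(\phi(y,\omega)\ne\phi(y,\omega')\big)\le8q(\lambda_\phi).$$

*Proof.* Take further independent variables $\tau(g)$, for $g\in\Gamma$, uniform on $[0,1)$. For $t\in[0,1]$, put $\omega_t(g)=\omega'(g)$ if $\tau(g)<t$, and $\omega_t(g)=\omega(g)$ otherwise. Each pair $(y,\omega_t)$ has the law of $(y,\omega)$. Since $Y$ is a factor of $X$,

$$f_t=\phi(y,\omega)+\phi(y,\omega_t)$$

is an observable on $Z=X\times K^\Gamma$, where $K=J\times J\times[0,1)$. Put $p_t=p(\lambda_{f_t})$. Then $p_0=0$, and $p_1$ is the probability we must bound.

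*The function $t\mapsto p_t$ is continuous.* If $\phi$ depends only on $y$ and $N$ coordinates of $\omega$, then $|p_t-p_{t'}|\le N|t-t'|$. Such observables are dense in measure, and changing $\phi$ on a set of measure $\varepsilon$ changes every $p_t$ by at most $2\varepsilon$. So in general $t\mapsto p_t$ is a uniform limit of continuous functions.

*It takes no value in the nonempty interval $(8q(\lambda_\phi),\delta)$.* We have $f_t^\Gamma=\phi^\Gamma(y,\omega)+\phi^\Gamma(y,\omega_t)$. A sum violates a parity check only if one of the summands does, so $q(\lambda_{f_t})\le2q(\lambda_\phi)$. If $p_t$ were in the interval, then $\lambda_{f_t}$ would lie in the open set

$$O=\{\nu:4q(\nu)<p(\nu)<\delta\}.$$

So would $\lambda_\psi$, for some local approximation $\psi$ to $f_t$. By Lemma 4(b) and (3), for large $n$ some $w\in\mathbb F^V$ would satisfy $4|Hw|<|w|<\delta n$. Its support would have fewer than $|w|/4$ unique neighbours, contrary to Lemma 1(b).

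The intermediate value theorem now gives $p_1\le8q(\lambda_\phi)$. ∎

**Proof of (B).** Let $\Phi:Y\times J^\Gamma\to X$ be an isomorphism. Then $Y$ is a factor of $X$, and $\Phi=\phi^\Gamma$ for $\phi=\Phi(\cdot)(e)$. We have $q(\lambda_\phi)=q(\mu)=0$. Lemma 5 and invariance give $\Phi(y,\omega)=\Phi(y,\omega')$ almost surely. Since $\Phi$ is injective on a set of full measure, $\omega=\omega'$ almost surely. These two variables are independent, so $\theta$ is a point mass. ∎

**Proof of (C).** The codes $C$ are nonzero, so $X\ne\{0\}$. By invariance, the homomorphism $x\mapsto x(e)$ maps $X$ onto $\mathbb F$, and so $p(\mu)=1/2$.

Suppose that $\lambda_{\phi_j}\to\mu$ for some observables $\phi_j:J^\Gamma\to\mathbb F$ on a Bernoulli shift. Then $q(\lambda_{\phi_j})\to0$. For large $j$, Lemma 5 with $Y$ a single point gives

$$2p(\lambda_{\phi_j})\big(1-p(\lambda_{\phi_j})\big)\le8q(\lambda_{\phi_j}).$$

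The left side tends to $1/2$ and the right side tends to $0$, a contradiction. ∎

This completes the proof of the theorem.

## 7. Two by-products

**Uniform model mixing.** In our notation, this property from [4] says the following. For every finite $F\subset\Gamma$ and $\varepsilon>0$, there are $R$ and sets $V_n'\subseteq V$ of size $n-o(n)$ such that

$$\operatorname{Ent}(\mathbf x|_{SF})\ge|S|\big(\operatorname{Ent}(\mu_F)-\varepsilon\big)$$

whenever $S\subseteq V_n'$ and $v'\notin vB_R$ for all distinct $v,v'\in S$. Here $\operatorname{Ent}$ is Shannon entropy and $\mu_F$ is the $F$-marginal of $\mu$.

This holds even with $\varepsilon=0$. Choose $r$ with $F\subseteq B_r$, and then $\rho>r$ with $|B_r|\le\eta|B_\rho|$. Let $R=2\rho$, and let $V_n'$ be the set of $v$ for which $g\mapsto vg$ is injective on $B_\rho$. For $S$ as above, the sets $vB_\rho$ with $v\in S$ are disjoint, so $|S||B_\rho|\le n$. Hence $S$ is $r$-spread, and Lemma 3 applies.

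**Total shattering** [3, Theorem 6.1(3)]. If $w,w'\in\Omega_n(\{q<\varepsilon\})$, then $|H(w+w')|<2\varepsilon n$. By Lemma 1(b), the distance between $w$ and $w'$ is either less than $8\varepsilon n$ or greater than $\delta n$.
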